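\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ {\bf #1}}

\begin{document}
\title[Propagation of chaos for topological interactions]{Optimal rates and breakdown of propagation of chaos for topological interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ particles, each of which copies at random times the velocity of a neighbour selected through a kernel of its proximity rank. We prove convergence to the kinetic equation of Blanchet and Degond for every initial law and every kernel which is non-increasing or of bounded variation. For smooth kernels the total variation error on $k$ particles is of order $k^2/N$. For non-increasing kernels the constants depend only on the dimension. We give matching lower bounds. Finally, we show that propagation of chaos fails for a kernel which is H\"older continuous of every order less than one.
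\end{abstract}
\maketitle

\section{Introduction}
Field observations indicate that a starling responds to its nearest neighbours in the flock, however far away they are~\cite{Ba}. Interactions governed by the proximity rank are called topological. They are not sums of pair interactions, because the rank of one agent with respect to another depends on the whole group.

Blanchet and Degond~\cite{BD} introduced a jump process of this kind. A follower draws a leader, with a probability given by a kernel $K$ of the rank, and takes its velocity. For smooth $K$, and assuming that the law of the system factorises at all times, they derived a spatially non-local equation of Boltzmann type. Degond and Pulvirenti~\cite{DP} removed the factorisation assumption for a class of analytic kernels. The strongest result known to us is due to Degond, Pulvirenti and Rossi~\cite{DPR}. For a non-increasing Lipschitz kernel and an integrable initial datum, they bound the total variation error on $k$ particles by $k\,e^{C_Kt}/\sqrt{N-1}$. Deterministic topological models are studied in~\cite{Ha,BCR,BPR}, and a formal nearest-neighbour limit in~\cite{BD2}.

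These results leave open the true size of the error and the range of kernels for which chaos propagates. In particular, they do not cover the sharp cutoff, in which the leader is uniform among a given proportion of nearest neighbours. Since the model makes sense for any probability density $K$, one may also ask whether regularity is needed at all.

We show that for smooth kernels the error is of order $k^2/N$, the square of the previous bound. We prove convergence for all kernels of bounded variation and all non-increasing kernels, bounded or not. For the sharp cutoff the order $k/\sqrt N$ holds and cannot be improved. On the other hand, the hypothesis of chaos in~\cite{BD} cannot be removed for all continuous kernels. Indeed, the Lipschitz condition cannot be replaced by any H\"older condition of order less than one.

The upper bounds compare the empirical measure with the nonlinear flow issued from it. This strategy goes back to Gr\"unbaum~\cite{Gr} and was developed in~\cite{Ko,MMW,CST}. The order $k^2/N$ is familiar for binary collisions~\cite{GM}. To use the strategy here, we extend the collision operator to atomic measures by the distributional transform~\cite{Ru}. We then bound its first two derivatives by weighted integral norms of the kernel, using Stone's lemma from nearest-neighbour statistics~\cite{St}. The counterexample amplifies the initial sampling noise through a cascade of scales. It is reminiscent of the random selection of solutions of non-Lipschitz differential equations~\cite{BB}.

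Section~\ref{sec:dyn} describes the dynamics and summarises the results. Section~\ref{sec:flow} studies the kinetic equation on measures. The main theorem is stated and proved in Section~\ref{sec:limit}. Section~\ref{sec:opt} contains the lower bounds and Section~\ref{sec:fail} the counterexample. Section~\ref{sec:concl} lists what remains open, and two classical lemmas are proved in the appendix.

\section{The $N$-particle dynamics}\label{sec:dyn}
Particle $i\in\{1,\dots,N\}$ has position $x_i\in\RR^d$ and velocity $v_i\in\RR^d$, where $d\ge1$ and $N\ge2$.

\begin{definition}[Rank]
List the particles other than $i$ by increasing distance to $x_i$, breaking ties uniformly at random. We denote by $R^N(i,j)$ the place of $j$ in this list, and set $r^N(i,j)=R^N(i,j)/(N-1)$.
\end{definition}

A \emph{kernel} is a Borel function $K:(0,1]\to[0,\infty)$ with integral one. As in~\cite{BD}, we set
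\[
w_\ell=\frac{K(\ell/(N-1))}{\sum_{q=1}^{N-1}K(q/(N-1))},\qquad \pi_{ij}^N=w_{R^N(i,j)},
\]
and we only consider values of $N$ for which the denominator is positive. The dynamics is the following.
\begin{itemize}
\item[-] Between jumps, $\dot x_i=v_i$ and $\dot v_i=0$.
\item[-] Each particle carries an independent Poisson clock of rate one. When the clock of $i$ rings, a leader $j$ is drawn with probability $\pi_{ij}^N$ and $v_i$ is replaced by $v_j$. Ties are broken afresh at each jump.
\end{itemize}

Let $\cP$ be the set of probability measures on $\RR^{2d}$. At time $0$ the particles are independent with law $f_0\in\cP$. We write $f_N^{(k)}(t)$ for the law of the first $k$ particles at time $t$, and $\mu^N_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$. The total variation norm is denoted by $\|\cdot\|$; for densities it is the $L^1$ norm. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ refer to functions on $(0,1)$.

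\begin{remark}
If $f_0$ has a density, the rule for ties is irrelevant. Indeed, fix the initial velocities, the jump times and one of the countably many possible lists of followers and leaders. The positions at a jump time are then fixed translates of the initial positions, so ties have probability zero.
\end{remark}

\begin{definition}[Admissible kernels]
A kernel is \emph{admissible} if it is the difference of two non-increasing integrable functions on $(0,1]$.
\end{definition}

Kernels of bounded variation are admissible. We use the notation
\[
[G]=\|G\|_1+\int_{(0,1)}p\,|{\rm d}G|(p),\qquad [g]_2=\int_0^1\big(|g|+|g'|+p\,|g''|\big)\dd p .
\]
Integration by parts shows that $[K]$ is finite for admissible kernels, and that $[K]\le2$ for non-increasing ones.

The kinetic equation of~\cite{BD} is
\begin{equation}\label{eq:kin}
\partial_tf+v\cdot\nabla_xf=\rho(x)\int f(y,v)\,K\Big(\int_{|x'-x|\le|y-x|}\rho(x')\dd x'\Big)\dd y-f,
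\end{equation}
where $\rho=\int f\dd v$. Theorem~\ref{thm:main} states that $f_N^{(k)}(t)\to f(t)^{\otimes k}$ for every admissible kernel, and gives rates. Theorem~\ref{thm:lower} gives matching lower bounds. Theorem~\ref{thm:fail} shows that factorisation may fail for a H\"older continuous kernel.

\section{The kinetic equation on measures}\label{sec:flow}
In this section and the next, $C$ denotes constants depending only on $d$. Integrals and expectations of measures are taken set by set.

\subsection{Collision operator}
For a finite signed measure $\mu$ on $\RR^{2d}$ with spatial marginal $\rho$, and for $u\in[0,1]$, let
\[
M_\mu(x,y,u)=\rho\{x':|x'-x|<|y-x|\}+u\,\rho\{x':|x'-x|=|y-x|\}.
\]
This is linear in $\mu$, and $|M_\mu|\le\|\mu\|$. For $\mu\in\cP$ we define the law of the velocity adopted at $x$, and the gain operator, by
\begin{align*}
\Lambda_K(\mu;x)(A)&=\int_{\RR^d\times A}\int_0^1K\big(M_\mu(x,y,u)\big)\dd u\;\mu({\rm d}y,{\rm d}w),\\
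Q_K(\mu)({\rm d}x,{\rm d}v)&=\rho({\rm d}x)\,\Lambda_K(\mu;x)({\rm d}v).
\end{align*}
If $\mu$ has a density, $Q_K(\mu)$ is the gain term of~\eqref{eq:kin}. By Lemma~\ref{lem:unif}, both objects are probability measures, and for any two kernels
\begin{equation}\label{eq:L1}
\|\Lambda_K(\mu;x)-\Lambda_g(\mu;x)\|\le\|K-g\|_1,\qquad \|Q_K(\mu)-Q_g(\mu)\|\le\|K-g\|_1 .
\end{equation}

\begin{proposition}[Regularity of the gain operator]\label{prop:Q}
Let $g\in C^2[0,1]$ be a kernel. With $L=C[g]\ge2$ and $B=C[g]_2$ we have, for $\mu,\mu'\in\cP$,
\begin{align}
\|Q_g(\mu')-Q_g(\mu)\|&\le L\|\mu'-\mu\|,\label{eq:lip}\\
\|\Lambda_g(\mu';x)-\Lambda_g(\mu;x)\|&\le 2[g]_2\|\mu'-\mu\|.\label{eq:point}
\end{align}
Moreover, for every random element $\nu$ of $\cP$,
\begin{equation}\label{eq:jensen}
\|\EE Q_g(\nu)-Q_g(\EE\nu)\|\le \tfrac B2\,\EE\|\nu-\EE\nu\|^2 .
\end{equation}
\end{proposition}

The weight $p$ in $[g]$ and $[g]_2$ comes from the following lemma. Here $\gamma$ is the dimensional constant of Lemma~\ref{lem:stone}.

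\begin{lemma}\label{lem:weight}
Let $\mu\in\cP$ have spatial marginal $\rho$, and let $\xi$ be a finite signed measure on $\RR^{2d}$. For $G\in C^1[0,1]$, $H\ge0$ and $y_0\in\RR^d$,
\begin{align}
\iint\big|G\big(M_\mu(x,y_0,u)\big)\big|\,\rho({\rm d}x)\dd u&\le(\gamma+1)[G],\label{eq:w1}\\
\iiint \big(H(M_\mu)\,|M_\xi|\big)(x,y,u)\,\rho({\rm d}x)\rho({\rm d}y)\dd u&\le\gamma\|\xi\|\int_0^1pH(p)\dd p .\label{eq:w2}
\end{align}
\end{lemma}
\begin{proof}
By Fubini's theorem and Lemma~\ref{lem:stone}, for every $z\in\RR^d$,
\begin{equation}\label{eq:w0}
\iint\Big(\int_{M_\mu(x,z,u)}^1H(p)\dd p\Big)\rho({\rm d}x)\dd u\le\gamma\int_0^1pH(p)\dd p .
\end{equation}
We have $|G(q)|\le|G(1)|+\int_q^1|G'|$ and $|G(1)|=|\int_0^1(pG)'|\le[G]$. Hence~\eqref{eq:w1} follows from~\eqref{eq:w0} with $H=|G'|$.

If $|z-x|<|y-x|$, or if $|z-x|=|y-x|$ and $u'\le u$, then $M_\mu(x,z,u')\le M_\mu(x,y,u)$. Therefore
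\[
|M_\xi(x,y,u)|\le\iint\mathbf 1\{M_\mu(x,z,u')\le M_\mu(x,y,u)\}\dd u'\,|\xi|({\rm d}z,{\rm d}v).
\]
Insert this in~\eqref{eq:w2}, integrate in $(y,u)$ by Lemma~\ref{lem:unif}, and then in $(x,u')$ by~\eqref{eq:w0}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
Fix a Borel function $\phi$ with $|\phi|\le1$ and write
\[
\langle a,b,F\rangle=\iiint\phi(x,w)F(x,y,u)\,a({\rm d}x,{\rm d}v)\,b({\rm d}y,{\rm d}w)\dd u .
\]
Let $\xi=\mu'-\mu$ and $\sigma=\mu+\lambda\xi\in\cP$ for $\lambda\in[0,1]$. The function $\Psi(\lambda)=\int\phi\dd Q_g(\sigma)=\langle\sigma,\sigma,g(M_\sigma)\rangle$ is of class $C^2$. With $g,g',g''$ evaluated at $M_\sigma$,
\begin{align*}
\Psi'&=\langle\xi,\sigma,g\rangle+\langle\sigma,\xi,g\rangle+\langle\sigma,\sigma,g'M_\xi\rangle,\\
\Psi''&=2\langle\xi,\xi,g\rangle+2\langle\xi,\sigma,g'M_\xi\rangle+2\langle\sigma,\xi,g'M_\xi\rangle+\langle\sigma,\sigma,g''M_\xi^2\rangle .
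\end{align*}
The three terms of $\Psi'$ are bounded by Lemma~\ref{lem:unif}, \eqref{eq:w1} and~\eqref{eq:w2} respectively. This gives $|\Psi'|\le C[g]\|\xi\|$, hence~\eqref{eq:lip}.

For $\Psi''$ we use $|M_\xi|\le\|\xi\|$. The first term is controlled by $\|g\|_\infty\le[g]_2$, the second by Lemma~\ref{lem:unif}, the third by~\eqref{eq:w1} with $G=g'$, and the last by~\eqref{eq:w2} with $H=|g''|$. Thus $|\Psi''|\le C[g]_2\|\xi\|^2$. Now take $\mu=\EE\nu$ and $\mu'=\nu$. Then $\Psi'(0)$ is the integral of a bounded deterministic function against $\nu-\EE\nu$, so it has mean zero. Taylor's formula gives~\eqref{eq:jensen}.

Finally, the same differentiation at fixed $x$ bounds the left-hand side of~\eqref{eq:point} by $(\|g\|_\infty+\|g'\|_1)\|\xi\|$.
\end{proof}

\subsection{Nonlinear flow}
Let $T_t$ be the push-forward by $(x,v)\mapsto(x+tv,v)$. A \emph{solution} of~\eqref{eq:kin} is a measurable path in $\cP$ such that
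\begin{equation}\label{eq:mild}
f(t)=e^{-t}T_tf_0+\int_0^te^{-(t-s)}T_{t-s}Q_K(f(s))\dd s .
\end{equation}
Suppose that $Q_K$ is $L$-Lipschitz on $\cP$. The right-hand side of~\eqref{eq:mild} then maps paths in $\cP$ to paths in $\cP$, and is a contraction for the distance $\sup_te^{-2Lt}\|f(t)-\tilde f(t)\|$. So there is a unique global solution. It is the limit of the Picard iterates, depends measurably on $f_0$, and has a density if $f_0$ has one.

For a kernel $g\in C^2[0,1]$, we denote the solution with datum $\mu$ by $S_t\mu$. These maps form a semigroup, and Gronwall's lemma gives
\begin{equation}\label{eq:stab}
\|S_t\mu-S_t\mu'\|\le e^{Lt}\|\mu-\mu'\| .
\end{equation}

\begin{proposition}[Averages along the flow]\label{prop:flow}
Let $\nu$ be a random element of $\cP$ and let $\mu,\sigma\in\cP$. For all $k\ge1$ and $t\ge0$,
\[
\big\|\EE(S_t\nu)^{\otimes k}-(S_t\mu)^{\otimes k}\big\|\le e^{2Lt}\Big((2k^2+kB)\,\EE\|\nu-\sigma\|^2+k\|\EE\nu-\mu\|\Big).
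\]
\end{proposition}
\begin{proof}
Put $\nu_t=S_t\nu$, $\bar\nu_t=\EE\nu_t$ and $V=\EE\|\nu-\sigma\|^2$. Comparing both measures with $S_t\sigma$ by~\eqref{eq:stab}, we get $\EE\|\nu_t-\bar\nu_t\|^2\le4e^{2Lt}V$. Take expectations in~\eqref{eq:mild} and use~\eqref{eq:lip} and~\eqref{eq:jensen}:
\[
\|\bar\nu_t-S_t\mu\|\le\|\EE\nu-\mu\|+\int_0^t\big(L\|\bar\nu_s-S_s\mu\|+2Be^{2Ls}V\big)\dd s .
\]
As $L\ge2$, Gronwall's lemma yields $\|\bar\nu_t-S_t\mu\|\le e^{2Lt}(\|\EE\nu-\mu\|+BV)$. Passing to $k$-th tensor powers costs a factor $k$.

It remains to compare $\EE\nu_t^{\otimes k}$ with $\bar\nu_t^{\otimes k}$. Along a segment of $\cP$ with direction $\xi$, the second derivative of the $k$-th tensor power has norm at most $k(k-1)\|\xi\|^2$. In the Taylor expansion at $\bar\nu_t$ the linear term has mean zero. Hence $\|\EE\nu_t^{\otimes k}-\bar\nu_t^{\otimes k}\|\le2k^2e^{2Lt}V$.
\end{proof}

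\section{Limit equation}\label{sec:limit}
We extend each $F\in L^1(0,1)$ to an even $2$-periodic function, and set
\[
\omega_F(h)=\sup_{|s|\le h}\int_0^1|F(p+s)-2F(p)+F(p-s)|\dd p .
\]
If $F$ has variation $V$, then $\omega_F(h)\le2Vh$. If $F$ is absolutely continuous and $F'$ has bounded variation, then $\omega_F(h)=O(h^2)$.

\begin{theorem}[Propagation of chaos]\label{thm:main}
Let $K$ be admissible and $f_0\in\cP$. Then~\eqref{eq:kin} has a unique solution $f$. For fixed $k$, the error
\[
e_{N,k}(t)=\big\|f_N^{(k)}(t)-f(t)^{\otimes k}\big\|
\]
tends to $0$ as $N\to\infty$, uniformly in $f_0$ and locally uniformly in $t$. Moreover, the following bounds hold for all $1\le k\le N$ and $t\ge0$.
\begin{itemize}
\item[(a)] If $K$ has bounded variation, then, with $C_K$ depending only on $d$ and on that variation,
\[
e_{N,k}(t)\le C_Ke^{C_Kt}\Big(\frac{k^2}N+k\,\omega_K\big(N^{-1/2}\big)\Big).
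\]
\item[(b)] If $K$ is non-increasing, then, with $C$ depending only on $d$,
\[
e_{N,k}(t)\le Ce^{Ct}\Big(\frac{k^2}N+k\int_0^1K(p)\min\big\{1,(Np)^{-1/2}\big\}\dd p\Big).
\]
\end{itemize}
\end{theorem}

By (a), the error is $O(k^2/N)$ for the $C^2$ kernels of~\cite{BD}, and $O(k/\sqrt N)$ for every kernel of bounded variation. Here we used $e_{N,k}\le2$.

In (b) the kernel may depend on $N$. For instance, let the leader be uniform among the $\kappa$ nearest neighbours. This corresponds to $K=\theta^{-1}\mathbf 1_{(0,\theta]}$ with $\theta=\kappa/(N-1)$, and (b) gives
\[
e_{N,k}(t)\le Ce^{Ct}\,k/\sqrt\kappa\qquad\text{for all }1\le\kappa<N .
\]

We first compare the particle system with the flow of an arbitrary smooth kernel, and then choose this kernel. Let $K_N$ be the step kernel equal to $(N-1)w_\ell$ on $(\frac{\ell-1}{N-1},\frac\ell{N-1}]$.

\subsection{Comparison with a smooth kernel}
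\begin{proposition}[Comparison estimate]\label{prop:comp}
Let $K$ be any kernel, and let $S_t$ be the flow of a kernel $g\in C^2[0,1]$. Then
\[
\big\|f_N^{(k)}(t)-(S_tf_0)^{\otimes k}\big\|\le Ce^{2Lt}\Big(\frac{k^2}N+\frac{k[g]_2}N+k\|K_N-g\|_1\Big).
\]
\end{proposition}

We begin with a single time step.

\begin{lemma}\label{lem:step}
Start the particles from a deterministic configuration with empirical measure $\mu$, and let $\nu$ be the empirical measure at time $h\le1$. Then
\begin{align*}
\EE\|\nu-T_h\mu\|^2&\le\frac{4h}N+4h^2,\\
\|\EE\nu-S_h\mu\|&\le h\Big(\|K_N-g\|_1+\frac{4[g]_2}N\Big)+O(h^2),
\end{align*}
where the constant in $O(h^2)$ depends only on $d$, $N$ and $g$.
\end{lemma}
\begin{proof}
The number $J$ of jumps is Poisson with mean $Nh$, and $\|\nu-T_h\mu\|\le2J/N$. This gives the first bound.

In any configuration, let $\mu^i$ be the empirical measure of the particles other than $i$. Then the velocity adopted by $i$ has law exactly $\Lambda_{K_N}(\mu^i;x_i)$. Indeed, if $b$ particles are tied at the ranks $a+1,\dots,a+b$, this measure gives each of them the weight
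\[
\frac1{N-1}\int_0^1K_N\Big(\frac{a+ub}{N-1}\Big)\dd u=\frac1b\sum_{\ell=a+1}^{a+b}w_\ell .
\]
Let $\mathcal Q_s=\frac1N\sum_i\delta_{x_i}\otimes\Lambda_{K_N}(\mu^i;x_i)$, computed after free flight for a time $s$. In that configuration $\|\mu^i-T_s\mu\|\le2/N$. So~\eqref{eq:L1} and~\eqref{eq:point} give
\[
\|\mathcal Q_s-Q_g(T_s\mu)\|\le\|K_N-g\|_1+4[g]_2/N .
\]
Two or more jumps occur with probability $O(h^2)$. Conditioning on the time of a single jump, we find
\[
\EE\nu=(1-h)T_h\mu+\int_0^hT_{h-s}\mathcal Q_s\dd s+O(h^2).
\]
By~\eqref{eq:mild}, \eqref{eq:lip} and $\|S_s\mu-T_s\mu\|\le2s$, the same expansion holds for $S_h\mu$ with $Q_g(T_s\mu)$ in place of $\mathcal Q_s$. Subtracting gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
We go from $f_N^{(k)}(t)$ to $(S_tf_0)^{\otimes k}$ in three steps.

\step{Sampling.} Among $k$ independent uniform indices, a repetition occurs with probability at most $k(k-1)/(2N)$. By exchangeability,
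\[
\big\|f_N^{(k)}(t)-\EE(\mu^N_t)^{\otimes k}\big\|\le k^2/N .
\]

\step{Dynamics.} Let $h=t/n$ and $a_\ell=\EE(S_{t-\ell h}\mu^N_{\ell h})^{\otimes k}$ for $0\le\ell\le n$. Condition on the configuration at time $\ell h$. Apply Proposition~\ref{prop:flow} at time $t-(\ell+1)h$, with $\nu=\mu^N_{(\ell+1)h}$, $\mu=S_h\mu^N_{\ell h}$ and $\sigma=T_h\mu^N_{\ell h}$. By Lemma~\ref{lem:step},
\[
\|a_{\ell+1}-a_\ell\|\le Ch\,e^{2L(t-(\ell+1)h)}\Big(\frac{k^2+k[g]_2}N+k\|K_N-g\|_1+O(h)\Big).
\]
Summing over $\ell$ and letting $n\to\infty$, we obtain the required bound for $\|\EE(\mu^N_t)^{\otimes k}-\EE(S_t\mu_0^N)^{\otimes k}\|$.

\step{Initial data.} The measures
\[
\nu_\ell=\frac1N\sum_{i\le\ell}\delta_{(x_i(0),v_i(0))}+\frac{N-\ell}Nf_0,\qquad 0\le\ell\le N,
\]
form a martingale from $f_0$ to $\mu_0^N$, with increments of norm at most $2/N$. Condition on the first $\ell$ particles and apply Proposition~\ref{prop:flow} with $\nu=\nu_{\ell+1}$ and $\mu=\sigma=\nu_\ell$. Summing over $\ell$ gives
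\[
\big\|\EE(S_t\mu^N_0)^{\otimes k}-(S_tf_0)^{\otimes k}\big\|\le4e^{2Lt}(2k^2+kB)/N .\qedhere
\]
\end{proof}

\subsection{Regularisation of the kernel}
Fix a smooth even probability density $\eta$ supported in $[-1,1]$. For $0<h\le1$, let $F^h$ be the convolution of the even periodic extension of $F$ with $h^{-1}\eta(\cdot/h)$. If $F$ is a kernel, then $F^h$ is a smooth kernel. Since $\eta$ and $\eta''$ are even and $\int\eta''=0$,
\begin{equation}\label{eq:moll}
\|F^h-F\|_1+h^2\|(F^h)''\|_1\le C\omega_F(h).
\end{equation}
Moreover, $\|(F^h)'\|_1$ is at most the variation of $F$, and at most $C\|F\|_1/h$.

Let $\chi_\theta=\mathbf 1_{(0,\theta]}$. The function $\chi^h_\theta$ vanishes on $(\theta+h,1]$, so
\begin{equation}\label{eq:chi}
[\chi_\theta^h]\le\theta+(\theta+h)\min\{1,C\theta/h\}\le C\theta .
\end{equation}
An admissible kernel satisfies $K=K(1^-)-\int_{(0,1)}\chi_\theta\dd K(\theta)$ almost everywhere. Therefore
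\begin{equation}\label{eq:Kh}
[K^h]\le C[K]\qquad\text{for }0<h\le1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $h\to0$ in~\eqref{eq:lip} for $g=K^h$. By~\eqref{eq:L1} and~\eqref{eq:Kh}, $Q_K$ is Lipschitz with constant $C[K]$. So the solution $f$ exists and is unique.

For any kernel $g\in C^2[0,1]$, Gronwall's lemma with~\eqref{eq:L1} and~\eqref{eq:lip} gives $\|f(t)-S_tf_0\|\le te^{Lt}\|K-g\|_1$. With Proposition~\ref{prop:comp} we obtain
\begin{equation}\label{eq:master}
e_{N,k}(t)\le Ce^{C[g]t}\Big(\frac{k^2}N+k\|K_N-K\|_1+k\|K-g\|_1+\frac{k[g]_2}N\Big).
\end{equation}
Let $\tilde K_N$ equal $K(\frac\ell{N-1})$ on $(\frac{\ell-1}{N-1},\frac\ell{N-1}]$. Then $K_N=\tilde K_N/\|\tilde K_N\|_1$, whence $\|K_N-K\|_1\le2\|\tilde K_N-K\|_1$.

\step{Convergence.} The right-endpoint step approximations of a non-increasing integrable function converge to it in $L^1$. Hence $\|K_N-K\|_1\to0$. Take $g=K^h$ in~\eqref{eq:master}, use~\eqref{eq:Kh}, and let first $N\to\infty$ and then $h\to0$.

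\step{Proof of (a).} Let $V$ be the variation of $K$. Then $\|\tilde K_N-K\|_1\le V/(N-1)$. Take $g=K^h$ with $h=N^{-1/2}$. We have $[g]\le1+V$ and, by~\eqref{eq:moll},
\[
\|K-g\|_1+[g]_2/N\le C\omega_K(N^{-1/2})+(1+V)/N .
\]
Now (a) follows from~\eqref{eq:master}.

\step{Proof of (b).} Put $\varphi(p)=\min\{1,(Np)^{-1/2}\}$. By monotonicity,
\[
\|\tilde K_N-K\|_1\le\int_0^{1/(N-1)}K\le\sqrt2\int_0^1K\varphi .
\]
Almost everywhere, $K=\int\theta^{-1}\chi_\theta\,\lambda({\rm d}\theta)$ for a probability measure $\lambda$ on $(0,1]$. For $\theta<1/N$ let $g_\theta=1$. For $\theta\ge1/N$ let $g_\theta=\theta^{-1}\chi_\theta^h$, where $h=\sqrt{\theta/N}\le\theta$. In the second case $g_\theta$ vanishes beyond $2\theta$, so~\eqref{eq:moll} and~\eqref{eq:chi} give
\[
[g_\theta]\le C,\qquad\|g_\theta-\theta^{-1}\chi_\theta\|_1\le Ch/\theta,\qquad[g_\theta]_2\le C/h .
\]
Note that $h/\theta=1/(Nh)=\varphi(\theta)$. Hence the smooth kernel $g=\int g_\theta\,\lambda({\rm d}\theta)$ satisfies $[g]\le C$ and
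\[
\|K-g\|_1+\frac{[g]_2}N\le C\int\varphi(\theta)\,\lambda({\rm d}\theta)\le C\int_0^1K\varphi .
\]
The last inequality holds because $\varphi(\theta)\le\theta^{-1}\int_0^\theta\varphi$. We conclude by~\eqref{eq:master}.\qed

\section{Optimality of the rates}\label{sec:opt}
\begin{theorem}[Lower bounds]\label{thm:lower}
Let $t>0$.
\begin{itemize}
\item[(i)] For every admissible kernel, every probability density $f_0$ and all $1\le k\le N$,
\[
e_{N,k}(t)\ge(1-e^{-2t})\,\frac{k(k-1)}{2(N-1)+k(k-1)} .
\]
\item[(ii)] Let $1\le s\le2$, and let $K(p)=s2^s(\frac12-p)^{s-1}$ for $p<\frac12$ and $K(p)=0$ otherwise. There is a smooth compactly supported $f_0$ such that, for large $N$ and all $1\le k\le N$,
\[
e_{N,k}(t)\asymp\min\Big\{1,\ \frac{k^2}N+\frac k{N^{s/2}}\Big\},
\]
with constants independent of $N$ and $k$.
\end{itemize}
\end{theorem}

Thus, for every $C^2$ kernel, every density $f_0$ and $k\ge2$, the error has exactly the order $\min\{1,k^2/N\}$. The case $s=1$ of (ii) is the sharp cutoff.

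\begin{proof}
(i) Let $D(t)$ be the number of distinct velocities. It never increases. At least $2D-N$ particles share their velocity with no other, and a jump of any of them lowers $D$ by one. Hence $\frac{\rm d}{{\rm d}t}\EE D\le N-2\EE D$, and
\[
\EE\big(N-D(t)\big)\ge\tfrac N2(1-e^{-2t}).
\]
At time $t$ we can form $q$ disjoint pairs of particles with equal velocities, where $(N-D)/2\le q\le N/2$. Given the configuration, draw a uniform set of $k$ indices, and let $Y$ be the number of these pairs that it contains. Put $b=k(k-1)/(N-1)$ and $\lambda=bq/N$. Then $\EE Y=\lambda$ and $\EE Y(Y-1)\le\lambda^2$. By the Cauchy--Schwarz inequality,
\[
\PP(Y\ge1)\ge\frac\lambda{1+\lambda}\ge\frac qN\,\frac{2b}{2+b}.
\]
By exchangeability, two of the first $k$ velocities therefore coincide with probability at least $\frac12(1-e^{-2t})\,b/(2+b)$. This event is negligible for the density $f(t)^{\otimes k}$, which proves (i).

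(ii) We have $\omega_K(h)=O(h^s)$. Indeed, the points within $2h$ of $\frac12$ contribute $O(h^s)$, and the corner of the extension at $0$ contributes $O(h^2)$. Elsewhere we integrate $h^2|K''|$. The upper bound then follows from Theorem~\ref{thm:main}(a). In view of (i), it remains to prove $e_{N,k}(t)\ge c\min\{1,kN^{-s/2}\}$.

Let $e$ be a unit vector. Let $f_0$ give mass $\frac12$ to each of
\[
A=\{|x|\le1,\ |v|\le1\},\qquad A'=\{|x-100(1+t)e|\le1,\ |v-3e|\le1\}.
\]
Up to time $t$, the two clouds issued from $A$ and $A'$ stay farther apart than their diameters. If $\mu$ gives mass $\frac12$ to each cloud, then $M_\mu(x,y,u)\ge\frac12$ whenever $x$ and $y$ lie in different clouds. So the Picard iterates, and hence $f$, never transfer velocities between the clouds. In particular $f(t)(\Omega)=0$, where $\Omega=\{|x|\le1+4t,\ |v-3e|\le1\}$.

Let $N_A$ be the number of particles starting in $A$. For large $N$, the event $N/4\le N_A\le N/2-\sqrt N$ has probability bounded below. Condition on initial data in this event. The particles of $A'$ then copy only one another. A particle of $A$ copies a particle of $A'$ whenever it draws a rank at least $N_A$, and
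\[
\sum_{\ell\ge N_A}w_\ell\ge cN^{-s/2}.
\]
The clocks and the drawn ranks are independent. Looking at the last jump of each particle, we see that the particles of $A$ lie in $\Omega$ at time $t$ on independent events of probability at least $\beta=c(1-e^{-t})N^{-s/2}$.

If $k_A$ of the first $k$ particles start in $A$, one of them is thus in $\Omega$ with probability at least
\[
1-(1-\beta)^{k_A}\ge\frac{k_A}k\big(1-(1-\beta)^k\big).
\]
Since $\EE(k_A/k\mid N_A)\ge\frac14$ on our event, the claim follows.
\end{proof}

\section{Breakdown of chaos for H\"older kernels}\label{sec:fail}
\begin{theorem}[Persistent correlations]\label{thm:fail}
For every $d\ge1$ there are a kernel $K\in\bigcap_{\beta<1}C^\beta[0,1]$ and a smooth probability density $f_0$ with the following property. For every $t\in(0,1]$ there is $\phi\in C_c^\infty(\RR^{2d})$ such that
\[
\limsup_{N\to\infty}\int\phi\otimes\phi\;{\rm d}\Big(f_N^{(2)}(t)-f_N^{(1)}(t)\otimes f_N^{(1)}(t)\Big)>0 .
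\]
\end{theorem}

Most of the mass will sit in a core at the origin. Far away we place groups of fast leaders, indexed by a level $m$, at ranks where $K$ vanishes. A core particle which copies a leader of level $m+1$ soon overtakes all of level $m$. When enough have done so, the ranks of the leaders of level $m$ move into the support of $K$. A much larger number of core particles then copy them, and so on down the levels. The sign of an initial fluctuation decides whether this cascade starts.

\subsection{Kernel and initial datum}
Set
\[
\eps_m=4^{-m^2},\qquad P_m=8^m\eps_m,\qquad\alpha_m=2^{-5m},\qquad h_m=2^{7m}\eps_{m-1}.
\]
We shall use the identities
\begin{equation}\label{eq:par}
h_m\alpha_m=4^m\eps_{m-1}=2^{3-m}P_{m-1}.
\end{equation}
For $m\ge10$ let
\[
I_m=[1-2^{-m},1-2^{-m-1}),\qquad J_m=[1-2^{-m},1-2^{-m}+4^{-m})\subset I_m .
\]
Divide $J_m$ into intervals of length $P_m$, each written as $[a-\frac34P_m,a+\frac14P_m)$. On such an interval let $K$ be continuous and piecewise affine, zero at the left endpoint, with
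\begin{equation}\label{eq:K}
K=h_m\ \text{ on }[a-\tfrac12P_m,\,a-3\eps_m],\qquad K=0\ \text{ on }[a-2\eps_m,\,a+\tfrac14P_m].
\end{equation}
Elsewhere let $K=0$, apart from a smooth bump in $[\frac13,\frac23]$ which brings the integral to one.

On $J_m$ the slope is at most $h_m/\eps_m\le2^{11m}$. For every $\beta<1$ the sequence $h_m^{1-\beta}2^{11m\beta}$ is bounded, so $K\in C^\beta$. Since $h_m$ decreases,
\begin{equation}\label{eq:tail}
K\le h_m\quad\text{on }[1-\tfrac32\,2^{-m},1].
\end{equation}
For large $N$ we also have
\[
\frac{K(r^N(i,j))}{2N}\le\pi^N_{ij}\le\frac{2K(r^N(i,j))}N .
\]

We partition $[0,1)$ into \emph{cells}. The \emph{core} is the cell $[0,1-2^{-10})$, and has level $0$. The \emph{active} cells of level $m$ are the intervals $[a,a+\eps_m)$, with $a$ as above. Their total length is $\alpha_m$. The other cells of level $m$ are the connected components of the rest of $I_m$.

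Let $n_m$ be the number of cells of level $m$, and define
\[
c_{10}=10,\qquad D_m=100\,n_mc_m,\qquad c_{m+1}=2^{m+5}D_m .
\]
Fix a unit vector $e$, and call $x\cdot e$ the \emph{abscissa} of $x$. The \emph{site} of the core is $0$. The site of the $q$-th cell of level $m$, counted from the left, is $(D_m+10qc_m)e$. Its abscissa lies in $[D_m,1.1D_m]$.

Each particle draws an independent uniform variable $U_i\in[0,1)$, which determines its cell and level. Its initial position is the site of its cell. Its initial velocity is $c_me$ if the cell is active of level $m$, and $0$ otherwise. To both we add independent errors with a fixed smooth density supported in the unit ball. This defines a smooth density $f_0$. A velocity has \emph{type} $m$ if it lies within distance $1$ of $c_me$.

\subsection{Evaluation of the ranks}
We work on the time interval $[0,1]$. Define
\[
\Delta(p)=p-\tfrac1N\#\{i:U_i<p\}.
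\]
Let $\cY_m(t)$ be the set of particles which have adopted a velocity of type at least $m$ at some jump in $[0,t]$, and let $Y_m=\#\cY_m/N$. These sets increase with $t$ and decrease with $m$. Let $NE_m(t)$ be the number of core particles whose abscissa has reached $2D_m$ by time $t$.

\begin{lemma}\label{lem:rank}
Let $j$ belong to the active cell $[a,a+\eps_m)$ of level $m$, and let $i\ne j$. Suppose that neither is in $\cY_{m+1}$ at the time considered.
\begin{itemize}
\item[(i)] If $i$ has level less than $m$, then
\[
a-\Delta(a)-Y_{m+1}\le r^N(i,j)\le a+\eps_m-\Delta(a+\eps_m)-E_m+1/N .
\]
\item[(ii)] If $i$ has level at least $m$, if $Y_{m+1}$ and $\sup|\Delta|$ are at most $\frac18$, and if $N$ is large, then $\pi^N_{ij}=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Distances agree with differences of abscissae up to an error of $4$. No abscissa ever drops more than $1$ below an earlier value. A particle of level at most $m$ which is outside $\cY_{m+1}$ lies within $c_m+2\le1.2c_m$ of its site. The sites of level $m$ are $10c_m$ apart, and those of lower levels lie within $c_m/2$ of the origin.

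In case (i), the abscissa of $i$ is therefore in $[-2,2c_m]$. Every particle of an earlier cell which is outside $\cY_{m+1}$ is closer to $i$ than $j$ is. Every particle of a later cell is farther, and so is every core particle counted in $E_m$. Counting these particles, and using $R^N/N\le r^N\le R^N/N+1/N$, gives (i).

In case (ii), every core particle outside $\cY_{m+1}$ is farther from $i$ than $j$ is. If $i$ has level $m$, this follows from $0.1D_m+2.4c_m+4<D_m-2.4c_m$. If $i$ has a higher level, its abscissa exceeds that of $j$, which exceeds that of the core particle by more than $4$. Hence $r^N(i,j)\le2^{-10}+\frac14+\frac1N<\frac13$, and $K$ vanishes there.
\end{proof}

From now on $n$ is large and
\[
N=2^{-n}P_n^{-2}=2^{4n^2-7n}.
\]
Constants $C$ may depend on $K$, but not on $m$ or $n$. Note that
\begin{equation}\label{eq:scales}
\sqrt N\,\eps_{n-1}=2^{n/2-2},\qquad P_n=2^{2-n}\eps_{n-1},\qquad N\eps_n=2^{2n^2-7n}.
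\end{equation}

Let $\cG$ be the event that $\sup|\Delta|\le\eps_{n-1}/4$ and that, for each $10\le m\le n+1$, at most $2N\alpha_m$ particles lie in active cells of levels at least $m$. Since $\sqrt N\sup|\Delta|$ is tight, \eqref{eq:scales} and Chebyshev's inequality give $\PP(\cG)\to1$. Let
\[
\cG^\pm=\cG\cap\big\{P_n/8\le\pm\Delta\le P_n/5\ \text{ on }J_n\big\}.
\]
Put $p_n=1-2^{-n}$. By the central limit theorem, $\Delta(p_n)/P_n$ converges in law to a standard Gaussian variable. The process $(\Delta(p_n+s)-\Delta(p_n))/(1-s)$ is a martingale in $s$. By Doob's inequality, the oscillation of $\Delta$ on $J_n$ is thus $O(2^{-n}N^{-1/2})=o(P_n)$ in probability. Consequently
\begin{equation}\label{eq:seed}
\liminf_{n\to\infty}\PP(\cG^\pm)>0 .
\end{equation}

\begin{lemma}\label{lem:growth}
Conditionally on any initial data in $\cG$, for $10\le m\le n+1$,
\[
\PP\big(Y_m(1)\ge P_{m-1}/8\big)\le C2^{-m}.
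\]
Conditionally on any initial data in $\cG^-$,
\[
\PP\big(Y_{10}(1)\ge P_n/8\big)\le C2^{-n}.
\]
\end{lemma}
\begin{proof}
Let $\tau$ be the first time at which $Y_m\ge P_{m-1}/8$. Before $\tau$, consider a follower $i\notin\cY_m$ and a leader $j$ whose velocity has type at least $m$.

The leaders $j\in\cY_m$ have total probability at most $2\|K\|_\infty Y_m$. Any other such $j$ has never jumped, so it belongs to an active cell of some level $l\ge m$. Apply Lemma~\ref{lem:rank} at level $l$. Both $Y_m$ and $|\Delta|$ are at most $2^{-m-2}$, so either $\pi_{ij}^N=0$ or $r^N(i,j)\ge1-\frac322^{-m}$. By~\eqref{eq:tail}, $\pi_{ij}^N\le2h_m/N$.

Before $\tau$, the counting process $NY_m$ therefore has intensity at most
\[
N\big(2\|K\|_\infty Y_m+4h_m\alpha_m\big).
\]
Gronwall's lemma gives $\EE Y_m(1\wedge\tau)\le Ch_m\alpha_m$. The first bound follows from Markov's inequality and~\eqref{eq:par}.

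For the second bound, stop when $Y_{10}\ge P_n/8$. Before that time let $i,j\notin\cY_{10}$, with $j$ in an active cell $[a,a+\eps_l)$ of level $l\le n$. We claim that $\pi^N_{ij}=0$. By Lemma~\ref{lem:rank}(ii) we may assume that $i$ has level less than $l$. Then Lemma~\ref{lem:rank}(i) and~\eqref{eq:scales} place $r^N(i,j)$ in $[a,a+P_n/4]$ if $l=n$, and in $[a-\eps_l,a+2\eps_l]$ if $l<n$. The claim follows from~\eqref{eq:K}.

For active cells of levels $l>n$ we have $\pi^N_{ij}\le2h_{n+1}/N$, as above. So $NY_{10}$ has intensity at most $N(2\|K\|_\infty Y_{10}+4h_{n+1}\alpha_{n+1})$ before the stopping time. We conclude as before.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}
Fix $t\in(0,1]$. Choose $m_0\ge11$, independent of $n$, such that $2^{1-m_0}\le t$ and such that the first bounds of Lemma~\ref{lem:growth} sum to at most $\frac12$ over $m>m_0$. Choose $\phi\in C_c^\infty$ with $0\le\phi\le1$ and
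\begin{align*}
\phi&=1\quad\text{on }\{|x|\le D_{m_0}/4,\ |v-c_{m_0}e|\le1\},\\
\phi&=0\quad\text{outside }\{|x|\le D_{m_0}/2,\ |v-c_{m_0}e|\le2\}.
\end{align*}
Let $X=\int\phi\dd\mu^N_t$.

\step{On $\cG^-$ the cascade does not start.} A particle contributing to $X$ has a velocity of type $m_0$, but is far from the sites of level $m_0$. It therefore belongs to $\cY_{10}(1)$. By Lemma~\ref{lem:growth} and~\eqref{eq:seed},
\begin{equation}\label{eq:off}
\liminf_{n\to\infty}\PP(X\le P_n/8)>0 .
\end{equation}

\step{On $\cG^+$ it reaches level $m_0$.} For $m_0\le m\le n$, let $\mathcal L_m$ be the set of particles in active cells of level $m$ whose clock does not ring in $[0,1]$. Let $\mathcal F_m$ be the set of core particles whose clock rings exactly once in $[0,1]$, at a time in $(2^{-m},\frac322^{-m}]$. The sets $\mathcal F_m$ are disjoint. By Chebyshev's inequality, with probability $1-o(1)$,
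\begin{equation}\label{eq:sizes}
\#\mathcal L_m\ge N\alpha_m/4,\qquad\#\mathcal F_m\ge N2^{-m}/8\qquad(m_0\le m\le n).
\end{equation}

Given the initial data and the clocks, we generate the leader of each $i\in\mathcal F_m$ from an independent uniform variable $W_i$. We do so in such a way that the leader is in $\mathcal L_m$ whenever $W_i<\sum_{j\in\mathcal L_m}\pi^N_{ij}$. Let
\[
\mathcal F_m^*=\{i\in\mathcal F_m:W_i<h_m\alpha_m/8\}.
\]
Under~\eqref{eq:sizes}, its cardinality is binomial, with mean at least $2^{m-6}N\eps_{m-1}\ge16N\eps_{m-1}$ by~\eqref{eq:par}. By Chebyshev's inequality and~\eqref{eq:scales}, with probability $1-o(1)$,
\begin{equation}\label{eq:success}
\#\mathcal F_m^*\ge5N\eps_{m-1}\qquad(m_0\le m\le n).
\end{equation}

Consider the event on which $\cG^+$, \eqref{eq:sizes} and~\eqref{eq:success} hold, and $Y_{m+1}(1)<P_m/8$ for all $m_0\le m\le n$. By Lemma~\ref{lem:growth}, it has probability at least $\frac12\PP(\cG^+)-o(1)$. On this event we prove, by descending induction on $m$, that every particle of $\mathcal F^*_m$ copies a particle of $\mathcal L_m$.

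Let $i\in\mathcal F_m^*$, and let $j\in\mathcal L_m$ have cell $[a,a+\eps_m)$. Just before the ring of $i$ neither particle has jumped, so Lemma~\ref{lem:rank}(i) applies. We claim that
\begin{equation}\label{eq:plateau}
a-P_m/2\le r^N(i,j)\le a-3\eps_m .
\end{equation}
For $m=n$ this follows from $P_n/8\le\Delta\le P_n/5$ on $J_n$ and $Y_{n+1}<P_n/8$.

Let $m<n$. By induction, the particles of $\mathcal F^*_{m+1}$ have velocities of type $m+1$ from time $\frac322^{-m-1}$ onwards. At time $2^{-m}$ their abscissae are at least
\[
2^{-m-2}(c_{m+1}-1)-2\ge2D_m .
\]
By~\eqref{eq:success}, $E_m\ge5\eps_m$ from then on. Together with $|\Delta|\le\eps_m/4$ and $Y_{m+1}<P_m/8$, this gives~\eqref{eq:plateau}.

By~\eqref{eq:K}, \eqref{eq:sizes} and~\eqref{eq:plateau}, we have $\sum_{j\in\mathcal L_m}\pi^N_{ij}\ge h_m\alpha_m/8>W_i$. This completes the induction.

At time $t$, the particles of $\mathcal F^*_{m_0}$ have velocities of type $m_0$ and satisfy $|x|\le c_{m_0}+2\le D_{m_0}/4$. Hence
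\begin{equation}\label{eq:on}
\liminf_{n\to\infty}\PP(X\ge5\eps_{m_0-1})>0 .
\end{equation}

\step{Conclusion.} Since $P_n\to0$ and $m_0$ is fixed, \eqref{eq:off} and~\eqref{eq:on} show that the variance of $X$ stays bounded below. By exchangeability, this variance differs by $O(1/N)$ from the integral in the theorem.\qed

\section{Conclusion}\label{sec:concl}
The kinetic equation of~\cite{BD} describes the particle system for every admissible kernel and every initial law. For smooth kernels and $k\ge2$, the error has the order of the probability that two of the $k$ particles share a velocity. Rougher kernels add a term which is sharp on a whole scale of examples. On the H\"older scale, Lipschitz continuity is the exact threshold for chaos to propagate from all data.

Several questions remain. The datum of Theorem~\ref{thm:fail} has heavy tails in position and velocity, and we do not know whether chaos can fail for a continuous kernel and a compactly supported density. We have not shown that the second terms in Theorem~\ref{thm:main} are sharp for each individual kernel, nor have we optimised the growth in time. Finally, our bound for $\kappa$ nearest neighbours is only useful when $\kappa$ is large, and does not address the diffusive scaling of~\cite{BD2}.

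\appendix
\section{Fundamental lemmas}
Let $\mu\in\cP$ have spatial marginal $\rho$. The first lemma is the distributional transform~\cite{Ru}. It extends the change of variables in the appendix of~\cite{BD} to arbitrary measures.

\begin{lemma}\label{lem:unif}
For every $x$, the image of $\rho({\rm d}y)\dd u$ under $M_\mu(x,\cdot,\cdot)$ is the Lebesgue measure on $[0,1]$.
\end{lemma}
\begin{proof}
Let $F$ be the distribution function of $|y-x|$ under $\rho$. Let $U$ be uniform on $[0,1]$ and put $R=F^{-1}(U)$. Then $R$ has distribution function $F$, and given $R$ the variable $U$ is uniform on $[F(R^-),F(R)]$. So $(R,U)$ has the same law as $(|y-x|,M_\mu(x,y,u))$.
\end{proof}

The second is a form of Stone's lemma~\cite{St}; see also~\cite[Chapter~6]{GKKW}. We include the proof because we need to allow atoms.

\begin{lemma}\label{lem:stone}
There is $\gamma$, depending only on $d$, such that for all $y\in\RR^d$ and $p\in[0,1]$,
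\[
\iint\mathbf 1\{M_\mu(x,y,u)\le p\}\,\rho({\rm d}x)\dd u\le\gamma p .
\]
\end{lemma}
\begin{proof}
Partition $\RR^d\setminus\{y\}$ into $\gamma-1$ Borel cones with vertex $y$, such that any two directions in the same cone make an angle less than $\pi/3$. Let $\Gamma$ be one of them, and put $G(s)=\rho\{x'\in\Gamma:|x'-y|\le s\}$.

If $x,x'\in\Gamma$ and $|x'-y|\le|x-y|$, the law of cosines gives $|x'-x|<|y-x|$. Hence $M_\mu(x,y,u)\ge G(|x-y|)$ for $x\in\Gamma$. The set $\{x\in\Gamma:G(|x-y|)\le p\}$ has $\rho$-measure at most $p$, so each cone contributes at most $p$. Finally, $M_\mu(y,y,u)=u\rho(\{y\})$, so the point $x=y$ also contributes at most $p$.
\end{proof}

\end{document}
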